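\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\tL}{\widetilde{L}}
\newcommand{\Rc}{R^{\circ}}
\newcommand{\exc}{\mathrm{exc}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\oQDM}{\overline{\operatorname{QDM}}{}^{\mathrm{an}}}

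\begin{document}

\title[Quantum Cohomology of Toric Bundles]{A Short Proof of the Convergence and Analytic Decomposition of Quantum Cohomology of Toric Bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E\to B$ be a toric bundle whose base has convergent big quantum cohomology. Koto showed that the equivariant big quantum cohomology of $E$ converges, and that its quantum $D$-module splits analytically into copies of that of $B$, even in the non-equivariant limit. We give a short proof. The splitting is recovered from that of the toric fiber by one Birkhoff factorization, which is solved by a geometric series. No mirror theorem, oscillatory integral or gauge fixing theorem is used.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Quantum products are defined as formal power series, and their convergence is open in general. For toric manifolds it was established through mirror symmetry \cite{Iritani-conv,CCIT}. It has recently been proved for flag varieties \cite{LLYZ} and, by localization, for manifolds with isolated fixed points and isolated one-dimensional orbits \cite{Milanov,Iritani-loc}. These results do not cover a toric bundle $E\to B$ over a general base, since its fixed locus consists of copies of $B$. That case was settled by Koto \cite{Koto}, starting from Brown's mirror theorem \cite{Brown}. The purpose of this paper is to give a simpler proof of Koto's theorem.

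Let $X$ be the fiber, $T$ the torus acting fiberwise, and $F=X^T$. The product $\star_E$ depends on the equivariant parameter $\lambda\in\C^N$, on the Novikov variables $q$ of $X$ and $Q$ of $B$, and on $\sigma\in H^*(E)$. Localization gives formal changes of variables $\tau_\alpha$ $(\alpha\in F)$ and a formal gauge transformation $R$ that split the quantum connection of $E$ (Proposition \ref{prop:formal}). The matrix $R$ is a power series in $z$. We say that such a series \emph{converges} on a domain if all of its $z$-coefficients do.

\begin{theorem}[{Koto \cite[Theorems 1.1 and 1.4]{Koto}}]\label{thm:main}
Suppose that the big quantum product of $B$ converges near the origin.

{\rm (1)} The equivariant big quantum product of $E$ converges near $\C^N_\lambda\times\{0\}$.

{\rm (2)} Let $\cU$ be the slice $Q=\sigma=0$ of its domain of convergence. The series $\tau_\alpha$ and $R$ converge near $(\lambda,0,0,0)$ whenever no tangent weight of $X$ vanishes at $\lambda$. There is an analytic hypersurface $\cD\subset\cU$ through the origin, not containing $\cU\cap\{\lambda=0\}$, such that they continue to a multi-valued isomorphism
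\[
R\colon \oQDM_T(E)\cong\bigoplus_{\alpha\in F}\tau_\alpha^*\oQDM_T(B)
\]
over an open neighborhood $\cW$ of $(\cU\setminus\cD)\times\{0\}$. It preserves connections, pairings and gradings, and at $\lambda=0$ it decomposes the non-equivariant quantum $D$-module.
\end{theorem}

Here is the idea. Along $Q=\sigma=0$ the decomposition is that of the fiber, with $\lambda$ shifted by nilpotent classes. Call its gauge transformation $\Rc$. The full decomposition satisfies
\[
\Rc M=AR,\qquad M=1+O(z^{-1}),
\]
where $A$ is a direct sum of fundamental solutions of $B$. The coefficient of $z^n$ in $\Rc$ is at most $C^{n+1}n!$, and that of $z^{-n}$ in $A$ is at most $\eta^n/n!$ with $\eta$ as small as we like. The factorials cancel, and the equation is solved by a geometric series. Therefore $\tau_\alpha$ and $R$ converge wherever the bound on $\Rc$ holds, which is a question about $X$ alone. The bound near one point gives (1), and its analytic continuation gives (2).

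\begin{remark}
The proof in \cite{Koto} builds a big $I$-function, estimates the action of infinite-order differential operators on the fundamental solution of $B$, and twice applies the gauge fixing theorem of \cite{Iritani-conv,CCIT}. These steps are absent here. Beyond the standard properties in Section \ref{sec:GW}, we import three formal identities: the localization formula \eqref{eq:factor}, the residue formula \eqref{eq:residue} and the shift formula \eqref{eq:shift}. We assume no convergence theorem, not even for $X$.
\end{remark}

\begin{remark}
Several ideas come from earlier work. The formal decomposition is due to Coates, Givental and Tseng \cite{CGT}, and its compatibility with pairing and grading to Koto. Recovering such a decomposition from its initial value by a formal Birkhoff factorization is the reconstruction procedure of Iritani and Koto \cite{IK}; see also \cite{HYZZ}. Our main observation is that this procedure converges, for an elementary reason. Factorial growth is balanced against factorial decay already in \cite{Iritani-conv,Coates-Iritani}. Section \ref{subsec:fiber} solves Givental's recursion \cite{Givental-elliptic} analytically, as Milanov \cite{Milanov} does. Passing from generic $\lambda$ to all $\lambda$ by homogeneity is as in \cite{Iritani-loc}. The use of shift operators in place of a mirror follows Iritani \cite{Iritani-shift,Iritani-mirror}.
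\end{remark}

Sections \ref{sec:GW} and \ref{sec:bundles} contain the formal part of the argument. We prove Theorem \ref{thm:main} (1) in Section \ref{sec:conv} and Theorem \ref{thm:main} (2) in Section \ref{sec:cont}.

\section{Genus-Zero Gromov-Witten Theory}\label{sec:GW}

This section fixes conventions; see \cite{Givental-elliptic,Givental-symplectic} for background. Cohomology means even cohomology with complex coefficients, and $\deg$ is half the real degree.

\subsection{Quantum $D$-modules}

Let $Y$ be a smooth projective variety with a possibly trivial action of $T=(\C^\times)^N$. Take a homogeneous $\C[\lambda]$-basis $\{\gamma_a\}$ of $H_T^*(Y)$ containing $1$, with Poincar\'e dual basis $\{\gamma^a\}$, and put $\sigma=\sum\sigma_a\gamma_a$. Take nef integral classes $\phi_l$ forming a basis of the rational N\'eron--Severi space, and put $Q^D=\prod_l Q_l^{\phi_l\cdot D}$. The \emph{fundamental solution} is
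\[
L_Y(\sigma)\gamma=\gamma+\sum_{n,D,a}\frac{Q^D}{n!}\Bigl\langle\gamma,\sigma,\dots,\sigma,\frac{\gamma^a}{z-\psi}\Bigr\rangle_{0,n+2,D}\gamma_a .
\]
Its coefficients are rational in $(\lambda,z)$. The \emph{Euler vector field} and the \emph{grading operator} are
\[
\cE^Y=\partial_{c_1^T(Y)}+\sum_a(1-\deg\gamma_a)\sigma_a\partial_{\sigma_a}+\sum_j\lambda_j\partial_{\lambda_j},\qquad
\Gr^Y=\cE^Y+z\partial_z+\mu^Y,
\]
where $\mu^Y\gamma_a=(\deg\gamma_a-\frac12\dim Y)\gamma_a$. Writing $\star$ for the quantum product and $^*$ for the adjoint, $L=L_Y$ satisfies
\begin{gather}
z\partial_{\sigma_a}L=L\circ(\gamma_a\star),\qquad zQ_l\partial_{Q_l}L=L\circ(\phi_l\star)-\phi_l L,\label{eq:qde}\\
L(-z)^*L(z)=1,\qquad (\Gr^Y-c_1^T(Y)/z)\circ L=L\circ\Gr^Y,\label{eq:unitary}\\
L|_{Q=0}=e^{\sigma/z},\qquad L\,1=1+\sigma/z+O(z^{-2}).\label{eq:initial}
\end{gather}
Where $\star$ converges, $\oQDM_T(Y)$ denotes the free $\mathcal O[\![z]\!]$-module on $\{\gamma_a\}$ with the connection $d+z^{-1}\sum_a(\gamma_a\star)\,d\sigma_a$, the pairing $(f(-z),g(z))$ and the operator $\Gr^Y$.

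\subsection{Series with Polynomial Coefficients}

\begin{lemma}\label{lem:poly}
Let $g=\sum_m g_m(x)y^m$, where $g_m$ is a polynomial on $\C^n$ of degree at most $C(1+|m|)$. If $g$ converges near one point $(x_0,0)$, then it converges near $\C^n\times\{0\}$.
\end{lemma}

\begin{proof}
A polynomial of degree at most $d$ that is bounded by $1$ on $|x-x_0|\le r$ is bounded by $(|x-x_0|/r)^d$ outside this ball, by the maximum principle on lines through $x_0$. So an exponential bound for the $g_m$ on one ball gives an exponential bound on every ball.
\end{proof}

By the dimension axiom, the lemma applies to the structure constants of $\star$ with $x=\lambda$ and $y=(Q,\sigma)$.

It also applies to $B$, whose parameter we call $\tau$. The coefficient of $Q^D$ in $\star_B$ is $e^{\tau\cdot D}$ times a polynomial in the components of $\tau$ of degree at least $2$, and the degree of this polynomial grows at most linearly in $D$. Under the hypothesis of Theorem \ref{thm:main}, $\star_B$ therefore converges near the whole of $\{Q=0\}\times H^*(B)$.

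\section{Toric Bundles}\label{sec:bundles}

In this section we recall the formal decomposition and relate it to that of the fiber.

\subsection{Construction}

Let $X=\C^N/\!/K$ be a smooth projective toric variety, where $K\cong(\C^\times)^k\subset T$ and $k=\dim H^2(X)$. Its equivariant toric divisors are
\[
u_j=\sum_{i=1}^k c_{ij}p_i-\lambda_j\qquad(1\le j\le N),
\]
where the $p_i$ lift a nef integral basis of $H^2(X)$. A fixed point $\alpha\in F$ is identified with the $k$-element set of those $j$ for which $u_j(\alpha)=0$. The other $u_j(\alpha)$ are the \emph{tangent weights} at $\alpha$. They are linearly independent, and each $p_i(\alpha)$ is an integral combination of the $\lambda_j$ with $j\in\alpha$.

Given line bundles $\mathcal L_1,\dots,\mathcal L_N$ on a smooth projective variety $B$, let $E=(\bigoplus\mathcal L_j)/\!/K$ and $\Lambda_j=c_1(\mathcal L_j^\vee)$. Then
\begin{equation}\label{eq:LH}
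H_T^*(E)=H_T^*(X)\otimes_{\C[\lambda]}H^*(B)[\lambda],\qquad\text{via }\lambda\mapsto\lambda+\Lambda .
\end{equation}
Let $P_i,U_j\in H^2_T(E)$ be the images of $p_i,u_j$. Twisting the $\mathcal L_j$ by a sufficiently ample bundle through a cocharacter of $K$ does not change $E$, and in this way we make the $P_i$ nef. The Novikov variables $q_i$ and $Q_l$ of $E$ correspond to the $P_i$ and to the classes $\phi_l$ of $B$. Each $\alpha\in F$ gives a section $\alpha\colon B\to E$. On this section we replace $Q^D$ by $Q^Dq^{\alpha^*P\cdot D}$ in the theory of $B$, and we write $L_B^\alpha$ for the resulting fundamental solution.

\subsection{Formal Decomposition}

Consider the Stirling series
\[
G(w,z)=w^{-1/2}\exp\Bigl(\frac{w-w\log w}{z}-\sum_{m\ge1}\frac{B_{2m}}{2m(2m-1)}\Bigl(\frac zw\Bigr)^{2m-1}\Bigr),
\]
where the $B_{2m}$ are Bernoulli numbers. It satisfies
\begin{equation}\label{eq:G}
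G(w,z)G(w,-z)=\frac1w,\quad (w\partial_w+z\partial_z)\log G=-\frac12-\frac wz,\quad G(w+z,z)=\frac{G(w,z)}{w+z}.
\end{equation}
Put $e_\alpha=\prod_{j\notin\alpha}\alpha^*U_j$ and
\[
\Gamma_\alpha=\prod_{j\notin\alpha}G(\alpha^*U_j,z)=e^{\tau_\alpha^{\exc}/z}\Delta_\alpha,\qquad
\tau_\alpha^{\exc}=\sum_{j\notin\alpha}(\alpha^*U_j-\alpha^*U_j\log\alpha^*U_j).
\]
Thus $\Delta_\alpha=e_\alpha^{-1/2}(1+O(z))$.

\begin{proposition}[{cf.\ \cite[Proposition 3.1]{CGT}, \cite[Theorem 1.2]{Koto}}]\label{prop:formal}
There exist
\[
\tau_\alpha\in\tau_\alpha^{\exc}+H^*(B)\otimes\C(\lambda)[\![q,Q,\sigma]\!],\quad
R_\alpha\in e_\alpha^{-1/2}\Hom(H^*(E),H^*(B))\otimes\C(\lambda)[\![q,Q,\sigma,z]\!],
\]
equal to $\tau_\alpha^{\exc}+\alpha^*\sigma$ and $\Delta_\alpha\alpha^*$ at $q=Q=0$, such that
\begin{equation}\label{eq:factor}
\Gamma_\alpha\,\alpha^*L_E(\sigma)=L_B^\alpha(\tau_\alpha)\,R_\alpha .
\end{equation}
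The maps $\tau_\alpha$ preserve Euler vector fields. The matrix $R=\bigoplus_\alpha R_\alpha$ is invertible, preserves pairings and gradings, and intertwines the connections:
\begin{equation}\label{eq:intertwine}
z\partial_{\sigma_a}R_\alpha+(\partial_{\sigma_a}\tau_\alpha)\star_BR_\alpha=R_\alpha\circ(\gamma_a\star_E).
\end{equation}
\end{proposition}

In \eqref{eq:factor}, one cancels $e^{\tau_\alpha^{\exc}/z}$ from both sides and expands the coefficients of $L_E$ at $z=0$.

\begin{proof}
We use three published facts, suppressing the usual change of sign of $z$. By virtual localization, the expansion of $\alpha^*(zL_E1)$ at $z=0$ lies on Givental's cone of $B$ twisted by the inverse Euler class of the normal bundle of $\alpha$ \cite[Theorem 2]{Brown}. Multiplication by $\Gamma_\alpha$ carries this cone onto the untwisted cone \cite{CG}. Each tangent space of the untwisted cone is generated over power series in $z$ by the columns of $L_B^\alpha(\tau)$ for some $\tau$ \cite{Givental-symplectic}. The columns of $L_E$ are the $\sigma$-derivatives of $zL_E1$, so \eqref{eq:factor} follows. The initial values come from \eqref{eq:initial}.

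Differentiating \eqref{eq:factor} gives \eqref{eq:intertwine}. By \eqref{eq:G} and the localization formula, $\bigoplus\Gamma_\alpha\alpha^*$ preserves pairings. By \eqref{eq:unitary}, so does $R$.

Put $\mathsf D=\cE^E+z\partial_z+\mu^B$. Since $c_1^T(E)=c_1(B)+\sum U_j$, \eqref{eq:G} gives
\[
(\mathsf D-c_1(B)/z)\circ\Gamma_\alpha\alpha^*=\Gamma_\alpha\alpha^*\circ(\Gr^E-c_1^T(E)/z).
\]
Applying this to \eqref{eq:factor} and using \eqref{eq:unitary}, we obtain $(\mathsf D+z^{-1}\xi\star_B)\circ R_\alpha=R_\alpha\circ\Gr^E$, where $\xi=\tau_{\alpha*}\cE^E-\cE^B$. As $R_\alpha|_{z=0}$ is onto, the polar part shows that $\xi=0$. Hence $\mathsf D\circ R_\alpha=R_\alpha\circ\Gr^E$.
\end{proof}

\subsection{Reduction to the Fiber}

From now on $L_X$, $\tau_\alpha^X$ and $R^X$ denote the above objects for $B=\mathrm{pt}$ and $\sigma=0$. They depend only on $(\lambda,q,z)$. Using \eqref{eq:LH}, define
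\[
\tau_\alpha^\circ=\tau^X_\alpha|_{\lambda\to\lambda+\Lambda},\qquad \Rc=R^X|_{\lambda\to\lambda+\Lambda},\qquad
A(Q,t)=\bigoplus_{\alpha\in F}e^{-\tau_\alpha^\circ/z}L_B^\alpha(\tau^\circ_\alpha+t_\alpha),
\]
where $t=(t_\alpha)\in H^*(B)^{\oplus F}$. The substitution is a finite Taylor expansion, since $\Lambda$ is nilpotent.

\begin{lemma}\label{lem:reduction}
The series $t_\alpha=\tau_\alpha-\tau_\alpha^\circ$ vanish at $Q=\sigma=0$. There is a matrix $M$ in $1+z^{-1}\End(H^*(E))\otimes\C(\lambda)[z^{-1}][\![q,Q,\sigma]\!]$ such that
\begin{equation}\label{eq:key}
\Rc M=A(Q,t)\,R,\qquad M\,1=1+\sigma/z+O(z^{-2}).
\end{equation}
\end{lemma}

\begin{proof}
Let $L^\circ=L_E|_{Q=\sigma=0}$. Only curves in the fibers contribute to it. Their moduli spaces, with their virtual classes, are the bundles over $B$ associated with the $T$-spaces $\overline{\mathcal M}_{0,n}(X,d)$. Hence $L^\circ=L_X|_{\lambda\to\lambda+\Lambda}$, and
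\begin{equation}\label{eq:factor0}
\Gamma_\alpha\alpha^*L^\circ=e^{\tau_\alpha^\circ/z}\Rc_\alpha .
\end{equation}
Comparison with \eqref{eq:factor} gives $\Rc_\alpha(1)=e^{t_\alpha/z}R_\alpha(1)$ at $Q=\sigma=0$. Both $\Rc_\alpha(1)$ and $R_\alpha(1)$ are invertible power series in $z$, so $t_\alpha=0$ there.

Set $M=(L^\circ)^{-1}L_E$. Then \eqref{eq:key} follows from \eqref{eq:factor}, \eqref{eq:factor0} and \eqref{eq:initial}. Since $L^\circ$ commutes with $\phi_l$, the matrix $M$ satisfies both equations \eqref{eq:qde} in the variables $\sigma_a$ and $Q_l$. At $Q=\sigma=0$ we have $M=1$ and $\phi_l\star_E=\phi_l\cup$. So each further Taylor coefficient of $M$ in $(Q,\sigma)$ is obtained from the earlier ones by inverting $mz$ or $mz+\operatorname{ad}\phi_l$, for some $m\ge1$. As $\phi_l$ is nilpotent, these inverses are polynomials in $z^{-1}$ without constant term.
\end{proof}

\section{Convergence of $QH^*_T(E)$}\label{sec:conv}

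We now assume that $\star_B$ converges, and we solve \eqref{eq:key} analytically.

\subsection{Gevrey Series}

\begin{definition}
A series $f=\sum_{n\ge0}f_nz^n$ with coefficients holomorphic on a complex manifold $Z$ is \emph{Gevrey} if, locally on $Z$, we have $|f_n|\le C^{n+1}n!$ for some $C$.
\end{definition}

By Cauchy's inequalities, derivatives of Gevrey series are Gevrey. The next lemma is classical (cf.\ \cite{CRSS}), and the norm in its proof is a variant of the one in \cite{BK}. Part (2) is needed only in Section \ref{sec:cont}.

\begin{lemma}\label{lem:gevrey}
Let $\partial$ be a holomorphic vector field on $Z$.

{\rm (1)} Gevrey series form a ring. If $f$ is Gevrey, then so is $g(f)$ for $g$ holomorphic near the values of $f_0$, and so is $g(z\partial)f$ for $g$ holomorphic near $0$.

{\rm (2)} Let $\Phi\colon\C^m\to\C^m$ be a polynomial map of degree at most two with coefficients holomorphic on $Z$. Let $x_0\colon Z\to\C^m$ be holomorphic, with $\Phi(x_0)=0$ and $\Phi'(x_0)$ invertible. Then $z\partial x=\Phi(x)$ has a unique formal solution $x=x_0+O(z)$, and it is Gevrey.
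\end{lemma}

\begin{proof}
For a small open set $Z'\Subset Z$ and $\epsilon,\rho>0$, put
\[
\|f\|=\sum_{n,b\ge0}\frac{\epsilon^n\rho^b}{(n+b)!}\sup_{Z'}|\partial^bf_n| .
\]
The Leibniz rule and $\binom{b}{b'}\le\binom{n+b}{n'+b'}$ show that this is a Banach algebra norm. Moreover $\|z\partial f\|\le(\epsilon/\rho)\|f\|$. A series of finite norm is Gevrey on $Z'$. Conversely, if $f$ is Gevrey, Cauchy's inequalities along the flow of $\partial$ give $|\partial^bf_n|\le C^{n+b+1}n!\,b!$. So $\|f-f_0(y)\|$ is as small as we like when $Z'\ni y$, $\rho$ and $\epsilon$ are small. Taking also $\epsilon\ll\rho$ proves (1).

For (2), put $x=x_0+\xi$ and let $\Phi_2$ be the quadratic part of $\Phi$. The equation becomes
\[
\xi=\Phi'(x_0)^{-1}\bigl(z\partial x_0+z\partial\xi-\Phi_2(\xi)\bigr).
\]
This determines $\xi$ order by order. For $\epsilon\ll\rho$, the right-hand side is a contraction of a small ball in the space of series without constant term.
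\end{proof}

\subsection{Birkhoff Factorization}

The following lemma is the main step.

\begin{lemma}\label{lem:birkhoff}
Let $\Rc$ be a Gevrey matrix on $Z$ with $\Rc_0$ invertible. Let $A=1+\sum_{n\ge1}A_nz^{-n}$ have coefficients holomorphic near $Z\times\{0\}\subset Z\times\C^s_x$. Assume that:
\begin{itemize}
\item[(a)] for $n\ge1$, $A_n$ vanishes along $x=0$, to an order that tends to infinity with $n$;
\item[(b)] for every $\eta>0$ there is a neighborhood of $Z\times\{0\}$ on which $\|A_n\|\le\eta^n/n!$ and $\|(A^{-1})_n\|\le\eta^n/n!$ for all $n$.
\end{itemize}
Then $\Rc M=AR$ has a unique solution in formal power series in $x$ such that the coefficients of $M-1$ are polynomials in $z^{-1}$ without constant term and those of $R$ are power series in $z$. All $z$-coefficients of $M$ and $R$ converge on a common neighborhood of $Z\times\{0\}$.
\end{lemma}

\begin{proof}
Put $R'=(\Rc)^{-1}$, and let $[\,\cdot\,]_+$ and $[\,\cdot\,]_-$ denote the parts with non-negative and with negative powers of $z$. Write $\Rc M=a+b$, where $a=\sum_{n\ge0}a_nz^n$ and $b=\sum_{m\ge0}b_mz^{-m-1}$. The conditions on $M$ and $R$ are $[R'(a+b)]_+=1$ and $[A^{-1}(a+b)]_-=0$. Equivalently,
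\[
a=\Rc+Vb,\quad b=Wa,\qquad\text{where}\quad Vb=-\Rc[R'b]_+,\quad Wa=-A[A^{-1}a]_- .
\]
The matrix entries of $V$ and $W$ are
\[
V_{nm}=-\sum_{i=0}^n\Rc_i\,R'_{m+n+1-i},\qquad W_{mn}=-\sum_{i=0}^mA_i\,(A^{-1})_{m+n+1-i}.
\]
By (a), $W$ vanishes at $x=0$ and has finitely many non-zero entries modulo any power of $(x)$. So the unique formal solution is $a=\sum_{i\ge0}(VW)^i\Rc$.

Locally on $Z$, there is a constant $C$ such that $\|\Rc_n\|,\|R'_n\|\le C^{n+1}n!$ and
\[
\|V_{nm}\|\le C^{m+n+1}m!\,n!,\qquad \|W_{mn}\|\le\frac{(2\eta)^{m+n+1}}{m!\,n!}.
\]
Use the norms $\|a\|=\sup_n\|a_n\|/(C^nn!)$ and $\|b\|=\sup_m(2C)^mm!\,\|b_m\|$, and take $\eta=1/(16C)$. Then $\|V\|\le2C$ and $\|W\|\le4\eta$, so $\|VW\|\le1/2$. Thus the geometric series converges uniformly, and $\|a\|$ and $\|b\|$ are bounded. The coefficients $\sum_i(A^{-1})_i\,a_{n+i}$ of $R=[A^{-1}a]_+$ and $\sum_iR'_i\,b_{m+i}$ of $M-1=[R'b]_-$ then converge uniformly on the same neighborhood.
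\end{proof}

\subsection{Estimate for the Base}

\begin{lemma}\label{lem:base}
If $q$ and the $\tau_\alpha^\circ$ are holomorphic on $Z$, then $A(Q,t)$ satisfies {\rm (a)} and {\rm (b)} with $x=(Q,t)$.
\end{lemma}

\begin{proof}
Put $\tL(\tau)=e^{-\tau/z}L_B^\alpha(\tau)=\sum_{n\ge0}\tL_nz^{-n}$. The blocks of $A$ are $e^{t_\alpha/z}\tL(\tau_\alpha^\circ+t_\alpha)$. Conditions (a) and (b) are stable under products, and $\tL(z)^{-1}=\tL(-z)^*$. So it suffices to estimate $\tL$ for $(q,\tau)$ in a compact set.

Let $\omega=\sum\phi_l$ and $\theta=\sum Q_l\partial_{Q_l}$. Then $\tL|_{Q=0}=1$ and
\[
z\theta\tL=\tL\circ(\omega\star_B)-\omega\tL .
\]
The part of $\tL$ of degree $m$ in $Q$ is found from the lower parts by applying $(mz+\operatorname{ad}\omega)^{-1}$, which is a polynomial in $z^{-1}$ of degree at most $\nu=2\dim B+1$. Hence $\tL_n$ has only terms of degree at least $n/\nu$ in $Q$.

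Let $|g|=\sum_D\sup\|g_D\|\,\delta^{\omega\cdot D}$ for $g=\sum g_DQ^D$, with $\delta$ so small that $|\omega\star_B|<\infty$. Then
\[
|\tL_{n+1}|\le\frac{\nu}{n+1}|\theta\tL_{n+1}|\le\frac{C}{n+1}|\tL_n| .
\]
For $|Q_l|\le\epsilon\delta$ with $\epsilon\le 1$, this gives $\|\tL_n\|\le(C\epsilon^{1/\nu})^n/n!$.
\end{proof}

\subsection{Estimate for the Fiber}\label{subsec:fiber}

Let $\Omega\subset\C^N$ be the dense open set of those $\lambda$ for which the tangent weights at each fixed point are non-zero and pairwise linearly independent over $\R$.

\begin{lemma}\label{lem:fiber}
Near each point of $\Omega\times\{q=0\}$, the $\tau^X_\alpha$ converge and $R^X$ is Gevrey.
\end{lemma}

\begin{proof}
A \emph{leg} $\ell$ from $\alpha$ to $\beta$ is the $m$-fold cover $(m\ge1)$ of a $T$-invariant line joining $\alpha$ to $\beta$. Let $d_\ell$ be its degree, $\chi$ the weight of the line at $\alpha$, and $z_\ell=-\chi/m$. Virtual localization shows that the poles of $\alpha^*L_X$ in $z\neq0$ are simple and lie at these points, with
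\begin{equation}\label{eq:residue}
\operatorname*{Res}_{z=z_\ell}\alpha^*L_X=C_\ell\,q^{d_\ell}\,\beta^*L_X|_{z=z_\ell},\qquad C_\ell=\frac{e_\alpha}{m\,e_\ell};
\end{equation}
see \cite{Givental-elliptic} and \cite[Theorem 2]{Brown}. Here $e_\ell$ is the Euler class of the moving part of $H^0-H^1$ of the pull-back of $TX$ to the leg.

Let $\lambda$ range over a compact subset of $\Omega$. The direction of the line contributes $\pm(m!/m^m)^2\chi^{2m}$ to $e_\ell$. Each other tangent weight $\chi'$ at $\alpha$ contributes $O(m)$ factors $(\chi'-x\chi)^{\pm1}$, with $x$ real and bounded. Hence $|C_\ell|\le C^m$. Also $|z_\ell-z_{\ell'}|\ge1/(Cm)$ for every leg $\ell'$ from $\beta$, since $m(z_\ell-z_{\ell'})$ is the weight $-\chi$ at $\beta$ plus a positive multiple of a weight at $\beta$.

Put $v_\alpha=\tau_\alpha^X-\tau_\alpha^{\exc}$. By \eqref{eq:factor}, the row vector $e^{-v_\alpha/z}\alpha^*L_X=\Delta_\alpha^{-1}R_\alpha^X$ has no pole at $z=0$. Its $q$-coefficients are rational in $z$, and its value at $z=\infty$ is $\alpha^*$. Therefore
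\begin{equation}\label{eq:partial}
\Delta_\alpha^{-1}R_\alpha^X=\alpha^*+\sum_{\ell\text{ from }\alpha}\frac{y_\ell}{z-z_\ell}
\end{equation}
for some row vectors $y_\ell$. Formula \eqref{eq:residue} and the relation $L_X1=1+O(z^{-2})$ become
\[
y_\ell=C_\ell\,q^{d_\ell}e^{(v_\beta-v_\alpha)/z_\ell}\Bigl(\beta^*+\sum_{\ell'\text{ from }\beta}\frac{y_{\ell'}}{z_\ell-z_{\ell'}}\Bigr),\qquad
v_\alpha+\sum_{\ell\text{ from }\alpha}y_\ell(1)=0 .
\]
These equations determine $y$ and $v$ order by order in $q$.

Regard $v$ for the moment as a free variable with $|v|\le1$, and use the norm $\|y\|=\sum_\ell2^{m}\|y_\ell\|$. The right-hand side of the first equation is affine in $y$, and its constant and linear parts have norm $O(|q|)$. So a geometric series gives a holomorphic solution $y(\lambda,q,v)=O(|q|)$. The implicit function theorem then solves the second equation for $v$.

The coefficient of $z^n$ in the sum in \eqref{eq:partial} is at most $\|y\|\sup_m2^{-m}(Cm)^{n+1}$, so this sum is Gevrey. Finally, $\Delta_\alpha$ is Gevrey by Lemma \ref{lem:gevrey} (1), because $|B_{2m}|\le(2m)!$.
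\end{proof}

\subsection{Proof of Convergence}

\begin{proposition}\label{prop:extend}
Let $Z$ be an open subset of the $(\lambda,q)$-space, or a covering of one. Suppose that on $Z$ the $\tau_\alpha^X$ are holomorphic, $R^X$ is Gevrey, $R_0^X$ is invertible and $R_{\alpha,0}^X(1)\ne0$. Then \eqref{eq:key} defines, by a construction local on $Z$, series $\tau_\alpha$ and $R$ in $(Q,\sigma)$ that converge near $Z\times\{0\}$. If $Z$ is a neighborhood of a point with $q=0$, they are the series of Proposition \ref{prop:formal}.
\end{proposition}

\begin{proof}
Treat $t$ as an independent variable. Lemmas \ref{lem:birkhoff} and \ref{lem:base} give convergent $M(Q,t)$ and $R(Q,t)$. Let $\sigma(Q,t)$ be the coefficient of $z^{-1}$ in $M1$. At $Q=0$ we have $A=e^{t/z}$, and so
\[
\sigma(0,t)=(\Rc_0)^{-1}\bigl(t_\alpha\cup\Rc_{\alpha,0}(1)\bigr)_{\alpha\in F}+O(t^2).
\]
Each $\Rc_{\alpha,0}(1)$ is a unit of $H^*(B)$. By the inverse function theorem, $t$ is a holomorphic function of $(Q,\sigma)$ near $Z\times\{0\}$. We substitute it into $R(Q,t)$ and set $\tau_\alpha=\tau^\circ_\alpha+t_\alpha$.

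For the last assertion, expand $M(Q,t)$ and $R(Q,t)$ in $q$ as well, and substitute the formal series $t$ of Lemma \ref{lem:reduction}. We get a pair $(M',R')$ that solves the same equation as the pair $(M,R)$ of that lemma. Then $M^{-1}M'=R^{-1}R'$ is both $1+O(z^{-1})$ and a power series in $z$, so it equals $1$. Hence the formal series $t$ is the inverse of $\sigma(Q,t)$, and the two matrices $R$ agree.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} (1)]
Choose $\lambda_0\in\Omega$. By Lemma \ref{lem:fiber} and Proposition \ref{prop:extend}, $\tau_\alpha$ and $R$ converge near $(\lambda_0,0,0,0)$. Setting $z=0$ in \eqref{eq:intertwine} gives
\begin{equation}\label{eq:product}
\gamma_a\star_E=R_0^{-1}\circ\bigoplus_{\alpha\in F}\bigl((\partial_{\sigma_a}\tau_\alpha)\star_B\bigr)\circ R_0 .
\end{equation}
So $\star_E$ converges near this point, and Lemma \ref{lem:poly} finishes the proof.
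\end{proof}

\section{Analytic Decomposition}\label{sec:cont}

In view of Proposition \ref{prop:extend}, it remains to continue $\tau^X_\alpha$ and $R^X$. Until Section \ref{subsec:end} we work only with $X$ and its small quantum product $\star$. This product converges on $\cU$, since it is $\star_E|_{Q=\sigma=0}$ modulo $H^{>0}(B)$. Note that $\cU$ is a union of polydiscs centered at the origin. We write $\theta_i=q_i\partial_{q_i}$ and $\partial_j=\partial_{\lambda_j}$.

\subsection{Shift Operators}

Let $\lambda+z1_j$ be the result of adding $z$ to $\lambda_j$. We use the intertwining property of shift operators \cite[Theorem 3.14 and Section 4]{Iritani-shift}, applied to the class $1$. It says that there exist $S_1,\dots,S_N\in H_T^*(X)[z][\![q]\!]$ such that, for all $\alpha\in F$,
\begin{equation}\label{eq:shift}
\alpha^*L_XS_j=q^{\partial_jp(\alpha)}\,\frac{\Gamma_\alpha(\lambda+z1_j)}{\Gamma_\alpha(\lambda)}\,(\alpha^*L_X1)(\lambda+z1_j).
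\end{equation}
The ratio is a rational function, by the last identity in \eqref{eq:G}. Setting $q=0$ shows that $S_j\equiv u_j$ modulo $(q)$. The classes $s_j=S_j|_{z=0}$ are the Seidel elements.

\begin{lemma}\label{lem:S}
The series $S_j$ are holomorphic near $\cU\times\{z=0\}$. In particular they are Gevrey.
\end{lemma}

\begin{proof}
Let $\omega=\sum p_i$. On each complex line through $q=0$, \eqref{eq:qde} is a linear differential equation with a regular singularity at $0$ and no other singularity in $\cU$. Hence $L_X^{\pm1}$ converges locally uniformly on the part of $\cU\times\C^\times$ where $mz+\omega(\alpha)-\omega(\beta)\ne0$ for all $\alpha,\beta$ and all $m\ge1$. Suppose that the $\omega(\alpha)$ are distinct at $\lambda$. Then, on all but countably many small circles $|z|=\epsilon$, this condition holds both at $\lambda$ and at $\lambda+z1_j$, and the ratio in \eqref{eq:shift} is finite. So $S_j$ converges near these circles. Its terms are polynomials in $(\lambda,z)$. The maximum principle, first in $z$ and then in $\lambda$, gives the claim.
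\end{proof}

Fix $\alpha$. Near $\Omega\times\{0\}$, define a row vector $h$ and a scalar $f=\sum_{n\ge0} f_nz^n$ by
\[
h=\frac{R_\alpha^X}{R_\alpha^X(1)},\qquad f=\sum_ip_i(\alpha)\log q_i+\tau_\alpha^X+z\log R_\alpha^X(1).
\]
Then $e^{f/z}h=q^{p(\alpha)/z}\,\Gamma_\alpha\alpha^*L_X$. By \eqref{eq:product}, $h_0$ is a character of the quantum ring, and every character arises from exactly one $\alpha$. Equations \eqref{eq:qde} and \eqref{eq:shift} become
\begin{gather}
\theta_if=h(p_i),\qquad z\theta_ih=h\circ(p_i\star)-h(p_i)\,h,\label{eq:riccati}\\
\frac{f(\lambda+z1_j)-f(\lambda)}{z}=\log h(S_j),\qquad\text{that is,}\qquad \partial_jf=\frac{z\partial_j}{e^{z\partial_j}-1}\log h(S_j).\label{eq:todd}
\end{gather}
The series $\alpha^*L_X1$ is homogeneous of degree $0$ when $\deg\lambda_j=\deg z=1$ and $\deg q_i=\sum_jc_{ij}$. By \eqref{eq:G}, the Euler operator of this grading therefore sends $f/z$ to $\sum_j\lambda_j/z-\frac12\dim X$. With $\kappa=\sum_j u_j$, this reads
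\begin{equation}\label{eq:euler}
\sum_{n\ge0}(1-n)f_nz^n=h(\kappa)+\sum_j\lambda_j\partial_jf+\frac z2\dim X .
\end{equation}

Since $K$ acts trivially on $X$, the vector field $\sum_jc_{ij}\partial_j$ annihilates $\Gamma_\alpha\alpha^*L_X1$. It sends $p_{i'}(\alpha)$ to $\delta_{ii'}$, and so it sends $f$ to $\log q_i$. Taking $z=0$ in \eqref{eq:todd}, we recover Batyrev's relations (cf.\ \cite{MT}):
\begin{equation}\label{eq:batyrev}
\prod_js_j^{\,u_j\cdot d}=q^d\qquad(d\in H_2(X,\Z)).
\end{equation}
With denominators cleared, they hold on all of $\cU$. Some $d$ has $u_j\cdot d>0$ for all $j$. Hence the $s_j$ are invertible wherever $q_1\cdots q_k\ne0$.

\subsection{Continuation for the Fiber}

Let $\cU^{\mathrm{ss}}\subset\cU$ be the open set where $p\star$ has simple spectrum for some linear combination $p$ of the $p_i$.

\begin{proposition}\label{prop:cont}
{\rm (1)} The pair $(\tau^X,R^X)$ continues along every path in $\cU^{\mathrm{ss}}\cap\{q_1\cdots q_k\ne0\}$, and the continuation satisfies the hypotheses of Proposition \ref{prop:extend}. It has finitely many branches, up to adding elements of $2\pi\sqrt{-1}\sum_j\Z\lambda_j$ to the $\tau_\alpha^X$.

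{\rm (2)} These hypotheses also hold near $(\lambda,0)$ if no tangent weight vanishes at $\lambda$.
\end{proposition}

\begin{proof}
(1) Over $\cU^{\mathrm{ss}}$ the characters form a finite covering, so $h_0$ continues. Locally choose $p=\sum a_ip_i$ with simple spectrum, and put $\partial=\sum a_i\theta_i$. By \eqref{eq:riccati},
\[
z\partial h=\Phi(h):=h\circ(p\star)-h(p)\,h
\]
on the affine space $\{h(1)=1\}$. We claim that $\Phi'(h_0)$ is invertible. Suppose that $\xi(1)=0$ and $\xi\circ(p\star-h_0(p))=\xi(p)h_0$. Then $\xi$ vanishes on each primitive idempotent killed by $h_0$, because the eigenvalues of $p\star$ are distinct. Since $\xi(1)=0$, we get $\xi=0$.

By Lemma \ref{lem:gevrey} (2), $h$ thus continues as a Gevrey series along every path in $\cU^{\mathrm{ss}}$, and it is determined by $h_0$.

Where $q_1\cdots q_k\ne0$, we have $h_0(s_j)\ne0$. By Lemmas \ref{lem:S} and \ref{lem:gevrey} (1), formula \eqref{eq:todd} continues $\partial_jf$ as a Gevrey series. Then \eqref{eq:euler} continues every $f_n$ with $n\ne1$, with a Gevrey bound. To find $f_1$, let $\varepsilon$ be the primitive idempotent with $h_0(\varepsilon)=1$. As $R_0^X$ preserves pairings, $e^{2f_1}=(\varepsilon,\varepsilon)$. This is non-zero, because the primitive idempotents form an orthogonal basis. We have now continued
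\[
\tau_\alpha^X=f_0-\sum_ip_i(\alpha)\log q_i,\qquad R_\alpha^X=e^{(f-f_0)/z}\,h .
\]
The rows of $R^X_0$ are non-zero multiples of distinct characters, as required. Given $h_0$, the only choices are the sign of $e^{f_1}$ and the branches of $\log h_0(s_j)$ and $\log q_i$. These logarithms affect only $\tau_\alpha^X$, and they do so in the stated way.

(2) The set of such $\lambda$ is connected. At each of its points the $p_i$ separate the fixed points, because $u_j(\alpha)=0\neq u_j(\beta)$ for $j\in\alpha\setminus\beta$. So $(\lambda,0)\in\cU^{\mathrm{ss}}$, and $h$ is Gevrey there. By \eqref{eq:shift} and the identity theorem, $h(S_j)$ is $q^{\partial_jp(\alpha)}$ times a Gevrey series whose value at $q=z=0$ is a Laurent monomial in the tangent weights. The argument of (1) now applies. The only terms in \eqref{eq:euler} involving $\log q$ add up to $\sum_i p_i(\alpha)\log q_i$, which cancels in $\tau^X_\alpha$.
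\end{proof}

\subsection{The Non-Equivariant Limit}

We need the generic semisimplicity of the small quantum cohomology of $X$. Results of this kind are in \cite{Iritani-conv,FOOO,OT}, and we include a direct proof. Its last step, by generic smoothness, is as in \cite{OT} and \cite[Section 6.2]{Koto}.

\begin{lemma}\label{lem:ss}
The set $\cU^{\mathrm{ss}}$ contains a point $(0,q)$ with $q_1\cdots q_k\ne0$.
\end{lemma}

\begin{proof}
Let $\mathfrak k\subset\C^N$ be the row space of $(c_{ij})$, and restrict $\lambda$ to a linear complement of $\mathfrak k$. Then the $p_i$ and $\lambda_j$ are linear combinations of the $u_j$, and $\lambda$ is identified with $-u$ modulo $\mathfrak k$. Let $\Sigma$ be the analytic spectrum of the quantum ring over a small polydisc in $(\lambda,q)$. It is finite and flat over the polydisc, so it has pure dimension $N$. It has a single point over the origin.

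The maximal ideal of that point is generated by the $u_j$ and $q_i$, and hence also by the $s_j$ and $q_i$. After shrinking the polydisc, $(s,q)$ embeds $\Sigma$ into $\C^N\times\C^k$. By \eqref{eq:batyrev}, the part $\Sigma^*=\Sigma\cap\{q_1\cdots q_k\ne0\}$ is a subspace of the graph $\{q_i=\prod_js_j^{c_{ij}}\}\cong(\C^\times)^N$. Having pure dimension $N$, it is an open submanifold of this graph.

At $z=0$, equations \eqref{eq:riccati}, \eqref{eq:todd} and \eqref{eq:euler} say that
\[
df_0=\sum_ip_i\,d\log q_i+\sum_j\log s_j\,d\lambda_j,\qquad f_0=\kappa+\sum_j\lambda_j\log s_j
\]
on every sheet of $\Sigma^*$ over some open set. Eliminating $f_0$ gives $d\kappa=\sum_ju_j\,d\log s_j$. By the identity theorem this holds on all of $\Sigma^*$. Write $\kappa=\sum_js_j+g(s,q)$, with $g$ holomorphic and $g(s,0)=0$. Then
\[
u_j=s_j'+\sum_ic_{ij}\,q_i\frac{\partial g}{\partial q_i},\qquad\text{where }\ s_j'=s_j\Bigl(1+\frac{\partial g}{\partial s_j}\Bigr).
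\]
So $u\equiv s'$ modulo $\mathfrak k$. On $\Sigma^*$, the Jacobian matrix of $\log s'$ with respect to $\log s$ is $1+O(q)$. After shrinking again, $s'$ is a local coordinate system, and therefore $\lambda$ is a submersion on $\Sigma^*$.

Thus $\Sigma^*\cap\{\lambda=0\}$ is smooth. By Sard's theorem its fiber over a general $q$ is reduced, so the quantum ring at $(0,q)$ is semisimple. For small $q$ the $p_i$ generate this ring, and a general combination of them has simple spectrum.
\end{proof}

\subsection{Proof of the Decomposition}\label{subsec:end}

\begin{proof}[Proof of Theorem \ref{thm:main} (2)]
Convergence near $(\lambda,0,0,0)$ follows from Propositions \ref{prop:cont} (2) and \ref{prop:extend}.

Choose $p$ with simple spectrum at the point given by Lemma \ref{lem:ss}, and set
\[
\cD=\{q_1\cdots q_k\cdot\operatorname{disc}(p\star)=0\}\subset\cU .
\]
This hypersurface contains the origin but not $\cU\cap\{\lambda=0\}$. By Proposition \ref{prop:cont} (1), we may apply Proposition \ref{prop:extend} to the universal cover $Z$ of $\cU\setminus\cD$. This continues $\tau_\alpha$ and $R$ to a neighborhood of $Z\times\{0\}$.

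By the string and divisor equations, $A$ is unchanged when $2\pi\sqrt{-1}(\lambda_j+\Lambda_j)$ is added to $\tau^\circ_\alpha$. Hence $t$ and $R$ have finitely many branches. Each point of $\cU\setminus\cD$ therefore has a neighborhood over which $\star_E$ and all branches of $\tau_\alpha$, $\tau_\alpha^*\star_B$ and $R$ converge on a common ball in $(Q,\sigma)$. Let $\cW$ be the union of these products. It retracts onto $\cU\setminus\cD$.

By the identity theorem, the compatibilities in Proposition \ref{prop:formal} hold on the universal cover of $\cW$. In particular $R$ preserves pairings, so it stays invertible. The Euler vector fields are tangent to $\{\lambda=0\}$, so all of these identities restrict to $\lambda=0$.
\end{proof}

\begin{remark}
By \eqref{eq:product}, the differential of $(\tau_\alpha)_{\alpha\in F}$ is a ring isomorphism from $QH_T^*(E)$ to $\bigoplus_\alpha QH_T^*(B)$ at each point of $\cW$, including those with $\lambda=0$. This recovers the decomposition of algebras and of $F$-manifolds in \cite{Koto}.
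\end{remark}

\begin{example}
For $X=\PP^1$ we have $S_j=u_j=p-\lambda_j$ by degree, and $(p-\lambda_1)(p-\lambda_2)=q$. Take the branch with $p\to\lambda_1$ as $q\to0$. Then \eqref{eq:euler} gives
\[
\tau_\alpha^X=2p-\lambda_1-\lambda_2-(\lambda_1-\lambda_2)\log(p-\lambda_2),
\]
and $\cD=\{q\,((\lambda_1-\lambda_2)^2+4q)=0\}$. After the shift $\lambda\to\lambda+\Lambda$, this agrees with the terms of order $Q^0$ computed for the Hirzebruch surface $F_1$ in \cite[Section 6.6]{Koto}.
\end{example}

\begin{thebibliography}{99}

\bibitem{BK} L.~Boutet de Monvel and P.~Kr\'ee, \emph{Pseudo-differential operators and Gevrey classes}, Ann. Inst. Fourier \textbf{17} (1967), 295--323.

\bibitem{Brown} J.~Brown, \emph{Gromov--Witten invariants of toric fibrations}, Int. Math. Res. Not. (2014), 5437--5482.

\bibitem{CRSS} M.~Canalis-Durand, J.-P.~Ramis, R.~Sch\"afke and Y.~Sibuya, \emph{Gevrey solutions of singularly perturbed differential equations}, J. Reine Angew. Math. \textbf{518} (2000), 95--129.

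\bibitem{CCIT} T.~Coates, A.~Corti, H.~Iritani and H.-H.~Tseng, \emph{Hodge-theoretic mirror symmetry for toric stacks}, J. Differential Geom. \textbf{114} (2020), 41--115.

\bibitem{CG} T.~Coates and A.~Givental, \emph{Quantum Riemann--Roch, Lefschetz and Serre}, Ann. of Math. \textbf{165} (2007), 15--53.

\bibitem{CGT} T.~Coates, A.~Givental and H.-H.~Tseng, \emph{Virasoro constraints for toric bundles}, arXiv:1508.06282.

\bibitem{Coates-Iritani} T.~Coates and H.~Iritani, \emph{On the convergence of Gromov--Witten potentials and Givental's formula}, arXiv:1203.4193.

\bibitem{FOOO} K.~Fukaya, Y.-G.~Oh, H.~Ohta and K.~Ono, \emph{Lagrangian Floer theory on compact toric manifolds I}, Duke Math. J. \textbf{151} (2010), 23--174.

\bibitem{Givental-elliptic} A.~Givental, \emph{Elliptic Gromov--Witten invariants and the generalized mirror conjecture}, in: Integrable Systems and Algebraic Geometry, World Scientific, 1998, 107--155.

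\bibitem{Givental-symplectic} A.~Givental, \emph{Symplectic geometry of Frobenius structures}, in: Frobenius Manifolds, Vieweg, 2004, 91--112.

\bibitem{HYZZ} T.~Hinault, T.~Y.~Yu, C.~Zhang and S.~Zhang, \emph{Decomposition and framing of F-bundles and applications to quantum cohomology}, arXiv:2411.02266.

\bibitem{Iritani-conv} H.~Iritani, \emph{Convergence of quantum cohomology by quantum Lefschetz}, J. Reine Angew. Math. \textbf{610} (2007), 29--69.

\bibitem{Iritani-shift} H.~Iritani, \emph{Shift operators and toric mirror theorem}, Geom. Topol. \textbf{21} (2017), 315--343.

\bibitem{Iritani-mirror} H.~Iritani, \emph{A mirror construction for the big equivariant quantum cohomology of toric manifolds}, Math. Ann. \textbf{368} (2017), 279--316.

\bibitem{Iritani-loc} H.~Iritani, \emph{Convergence of Gromov--Witten potentials by localization}, arXiv:2611.41362.

\bibitem{IK} H.~Iritani and Y.~Koto, \emph{Quantum cohomology of projective bundles}, arXiv:2307.03696.

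\bibitem{Koto} Y.~Koto, \emph{Convergence and analytic decomposition of quantum cohomology of toric bundles}, arXiv:2204.06473.

\bibitem{LLYZ} C.~Li, Z.~Liu, T.~Y.~Yu and C.~Zhang, \emph{Convergence and semisimplicity of big quantum cohomology of flag varieties}, arXiv:2610.28418.

\bibitem{MT} D.~McDuff and S.~Tolman, \emph{Topological properties of Hamiltonian circle actions}, Int. Math. Res. Pap. (2006), Art. ID 72826.

\bibitem{Milanov} T.~Milanov, \emph{Convergence of the big J-function of a GKM manifold}, arXiv:2611.23650.

\bibitem{OT} Y.~Ostrover and I.~Tyomkin, \emph{On the quantum homology algebra of toric Fano manifolds}, arXiv:0804.0270.

\end{thebibliography}

\end{document}
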